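\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bN}{\overline{N}}
\newcommand{\bR}{\overline{R}}

\begin{document}
\title{A short proof of the contraction theorem for the mean subtree order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Contracting an edge of a tree lowers the average order of its subtrees
by at least $\frac13$, and by exactly $\frac13$ only for a path. The bound
was conjectured by Jamison. It was proved for edges on pendant paths by
Luo, Xu, Wagner and H.~Wang, and for all other edges by R.~Wang. We give
a short, self-contained proof that treats all edges at once.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

A subtree of a finite tree $T$ is a nonempty set of vertices that induces
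a connected subgraph. We write $N_T$ for the number of subtrees and $R_T$
for the sum of their orders. The quotient $\mu_T=R_T/N_T$ is the mean
subtree order, or global mean, of $T$. Averaging only over the subtrees
that contain a vertex $v$ gives the local mean at $v$.

Both means were introduced by Jamison \cite{J83,J84}, who conjectured that
every edge contraction lowers the global mean by at least $\frac13$
(\cite{J84}, Conjecture 5.6). No larger constant is possible. The path
$P_n$ has $n-k+1$ subtrees of order $k$, so that
\begin{equation}\label{eq:path}
\mu_{P_n}=\binom{n+2}{3}\Big/\binom{n+1}{2}=\frac{n+2}{3}.
\end{equation}

The conjecture was settled in two papers. Luo, Xu, Wagner and H.~Wang
\cite{LXWW} dealt with pendant edges, and hence with edges on pendant
paths. R.~Wang (\cite{W}, Theorem 1.1) proved strict inequality for every
edge that is not on a pendant path. An extension to connected graphs has
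since been conjectured by Cambie, Jooken and Wagner
\cite{CJW}.\footnote{The proof in \cite{LXWW,W} is the only earlier one
known to us. A work entitled \emph{Mean subtree order under contraction}
is cited in \cite{CWW}; we have not seen it.} We prove the following
statement (\cite{W}, Corollary 1.2), which contains both results on trees.

\begin{thm}\label{thm:main}
If $T^*$ is obtained from a tree $T$ by contracting any one edge, then
\[
\mu_T-\mu_{T^*}\ge\frac13 .
\]
Equality holds precisely when $T$ is a path.
\end{thm}

The proof in \cite{W} expands the difference in terms of the length of the
internal path through the edge. It estimates three coefficients with the
help of eight auxiliary inequalities, and then checks five exceptional
cases. Here we cut the tree at the edge itself and give each side a
non-negative \emph{defect}, which vanishes only for a path rooted at an
end. We show that $\mu_T-\mu_{T^*}-\frac13$ is at least a combination of
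the two defects with positive coefficients. No exceptional trees arise.

The auxiliary inequalities that we need are known in other forms, and
Section~\ref{sec:aux} gives their sources. Our contribution is to read two
of them as an upper and a lower bound for the same quantity. In this form
they give the theorem directly (Section~\ref{sec:main}), and one short
induction proves both (Section~\ref{sec:ineq}). No result is assumed from
the literature.

\section{Auxiliary Inequalities}\label{sec:aux}

Let $T$ be rooted at $v$. Denote by $N_v$ and $R_v$ the number and the
total order of the subtrees that contain $v$, and by $\bN_v=N_T-N_v$ and
$\bR_v=R_T-R_v$ those of the subtrees that avoid $v$. Define
\begin{equation}\label{eq:lambda}
\lambda_v=\frac{3R_v-N_T}{N_v},
\qquad\text{so that}\qquad
3R_v=(\lambda_v+1)N_v+\bN_v .
\end{equation}
For a tree $T_i$ rooted at $v_i$, we abbreviate these quantities, computed
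within $T_i$, to $N_i$, $R_i$, $\bN_i$, $\bR_i$ and $\lambda_i$.

\begin{lem}\label{lem:aux}
Every tree $T$ with root $v$ satisfies
\begin{gather}
\bN_v\le\tfrac12N_v(N_v-1),\label{eq:count}\\
3\bR_v\le\lambda_v\bN_v,\label{eq:lower}\\
0<\lambda_v\le N_v+1.\label{eq:upper}
\end{gather}
If $\lambda_v=N_v+1$, then $T$ is a path, possibly a single vertex, with
$v$ as an end.
\end{lem}

After clearing denominators, (\ref{eq:lower}) is Lemma 1.3 of \cite{W},
and the upper bound in (\ref{eq:upper}) is Lemma 3.1 of \cite{LXWW}.
Chaining the two gives Lemma 1.4 of \cite{W}. Inequality (\ref{eq:count})
is implied by \cite{J83}, Lemma 3.2(c), together with \cite{LXWW},
Lemma 2.2. All three are proved afresh in Section~\ref{sec:ineq}.

\section{Proof of The Main Result}\label{sec:main}

Let $v_1v_2$ be the contracted edge. For $i=1,2$, let $T_i$ be the
component of $T-v_1v_2$ that contains $v_i$, rooted at $v_i$. It may be a
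single vertex. Put
\[
s=N_1+N_2,\qquad \delta_i=N_i+1-\lambda_i .
\]
The defects $\delta_1$ and $\delta_2$ are non-negative by
(\ref{eq:upper}).

\subsection{The difference of the means}

Exactly $s$ subtrees of $T$ contain just one of $v_1$ and $v_2$, and their
total order is $R_1+R_2$. Contraction maps the remaining subtrees
bijectively onto the subtrees of $T^*$. The $N_1N_2$ subtrees that contain
both $v_1$ and $v_2$ lose one vertex each, and the others keep their
order. Thus $N_T=N_{T^*}+s$ and $R_T=R_{T^*}+N_1N_2+R_1+R_2$, whence
\[
N_T(\mu_T-\mu_{T^*})=N_1N_2+R_1+R_2-s\mu_{T^*}.
\]
Multiply by $3$ and subtract $N_T=N_1N_2+N_{T_1}+N_{T_2}$. By
(\ref{eq:lambda}), the result is
\begin{equation}\label{eq:difference}
\begin{split}
3N_T\left(\mu_T-\mu_{T^*}-\tfrac13\right)
&=2N_1N_2+N_1\lambda_1+N_2\lambda_2-3s\mu_{T^*}\\
&=s(s+1-3\mu_{T^*})-N_1\delta_1-N_2\delta_2 .
\end{split}
\end{equation}

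\subsection{The mean of the contracted tree}

The tree $T^*$ consists of $T_1$ and $T_2$ with their roots identified.
Sorting its subtrees by whether they contain the common root, we find
\begin{align*}
N_{T^*}&=N_1N_2+\bN_1+\bN_2,\\
R_{T^*}&=(N_2R_1+N_1R_2-N_1N_2)+\bR_1+\bR_2 .
\end{align*}
Substitute (\ref{eq:lambda}) for $3R_i$ and bound $3\bR_i$ by
(\ref{eq:lower}). This gives
\[
3R_{T^*}\le N_1N_2(\lambda_1+\lambda_2-1)
+\bN_1(\lambda_1+N_2)+\bN_2(\lambda_2+N_1).
\]
The three expressions in parentheses equal $s+1-\delta_1-\delta_2$,
$s+1-\delta_1$ and $s+1-\delta_2$, and their coefficients add up to
$N_{T^*}$. Dividing by $N_{T^*}$, we obtain
\begin{equation}\label{eq:contracted}
s+1-3\mu_{T^*}\ge p_1\delta_1+p_2\delta_2,
\qquad\text{where}\quad
p_i=\frac{N_1N_2+\bN_i}{N_{T^*}} .
\end{equation}

\subsection{Conclusion}

Inserting (\ref{eq:contracted}) into (\ref{eq:difference}) gives
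\begin{equation}\label{eq:final}
3N_T\left(\mu_T-\mu_{T^*}-\tfrac13\right)
\ge(sp_1-N_1)\delta_1+(sp_2-N_2)\delta_2 .
\end{equation}
Since $\bN_2<N_2^2$ by (\ref{eq:count}), we have
\[
\frac1{p_1}=1+\frac{\bN_2}{N_1N_2+\bN_1}<1+\frac{N_2}{N_1}=\frac{s}{N_1}.
\]
So $sp_1>N_1$, and by symmetry $sp_2>N_2$. Both coefficients in
(\ref{eq:final}) are therefore positive, and $\mu_T-\mu_{T^*}\ge\frac13$.

Equality forces $\delta_1=\delta_2=0$. By Lemma~\ref{lem:aux}, each $T_i$
is then a path with $v_i$ as an end, so $T$ is a path. Conversely, a path
gives equality by (\ref{eq:path}). This proves
Theorem~\ref{thm:main}.\qed

\section{Proof of Inequalities}\label{sec:ineq}

\begin{proof}[Proof of Lemma~\ref{lem:aux}]
Given a subtree $S$ that avoids $v$, let $Q$ be the shortest path from $v$
to $S$ with its last vertex removed. Then $Q$ and $Q\cup S$ are distinct
subtrees that contain $v$, and $S$ is their symmetric difference. Hence
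$S\mapsto\{Q,Q\cup S\}$ is injective, which proves (\ref{eq:count}).

We prove the other assertions together, by induction on the order of $T$.
They hold for a single vertex, where $\bN_v=\bR_v=0$ and
$\lambda_v=2=N_v+1$. Otherwise, let $T_1,\dots,T_d$ be the components of
$T-v$, rooted at the neighbours $v_1,\dots,v_d$ of $v$, and assume the
lemma for each of them. A subtree containing $v$ is formed by choosing,
independently for each $i$, either nothing or a subtree of $T_i$ that
contains $v_i$. This gives the standard recursions (see \cite{J83})
\[
N_v=\prod_i(N_i+1),\qquad
\frac{R_v}{N_v}=1+\sum_i\frac{R_i}{N_i+1}.
\]
As $N_T=N_v+\sum_iN_{T_i}$ and $N_v\ge N_i+1$, it follows that
\begin{equation}\label{eq:rec}
\lambda_v=2+\sum_i\left(\frac{3R_i}{N_i+1}-\frac{N_{T_i}}{N_v}\right)
\ge2+\sum_i\frac{N_i\lambda_i}{N_i+1},
\end{equation}
with equality if $d=1$.

\emph{Lower bounds.} We have $0<\lambda_i\le N_i+1$ for every $i$. Keeping
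only the $i$th term of the last sum, we get
\[
\lambda_v\ge2+\lambda_i-\frac{\lambda_i}{N_i+1}\ge\lambda_i+1>0 .
\]
Hence, by (\ref{eq:lambda}) and (\ref{eq:lower}) for $T_i$,
\[
3R_{T_i}=3R_i+3\bR_i\le(\lambda_i+1)(N_i+\bN_i)\le\lambda_vN_{T_i}.
\]
Summing over $i$ gives (\ref{eq:lower}) for $T$.

\emph{Upper bound.} If $d=1$, then
\[
\lambda_v=2+\frac{N_1\lambda_1}{N_1+1}\le2+N_1=N_v+1 .
\]
Equality requires $\lambda_1=N_1+1$. In that case $T_1$ is a path with
$v_1$ as an end, so $T$ is a path with $v$ as an end.

Now let $d\ge2$. By (\ref{eq:lambda}), (\ref{eq:count}) and
(\ref{eq:upper}) for $T_i$,
\[
3R_i\le(N_i+2)N_i+\tfrac12N_i(N_i-1)=\tfrac32N_i(N_i+1).
\]
Dropping the negative terms from the identity in (\ref{eq:rec}), we obtain
\[
\lambda_v<2+\frac32\sum_iN_i
\le2+\sum_iN_i+\sum_{i<j}N_iN_j
\le1+\prod_i(N_i+1)=N_v+1 .
\]
The second step holds because $N_iN_j\ge\frac12(N_i+N_j)$ and every index
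belongs to at least one pair. The upper bound is thus strict for $d\ge2$,
and the induction is complete.
\end{proof}

\end{document}
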